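\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\Omega}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wt}{\widetilde W}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Bessel potential spaces on fractal domains]{Bessel potential spaces on fractal domains and the regional fractional gradient}
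\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the regional fractional gradient gives an equivalent norm on the Bessel potential space $H^{s,p}(\O)$, and satisfies a Poincar\'e--Wirtinger inequality, on every bounded two-sided NTA domain, for all $s\in(0,1)$ and $p\in(1,\infty)$. This class contains all quasidisks and imposes no rectifiability on the boundary. If the boundary has Assouad dimension less than $n-s$, then $H^{s,p}(\O)$ is also the full weak domain of the operator, which contains a conjecture of Bellido, Garc\'ia-S\'aez and Sch\"onberger as a special case. In contrast with the Gagliardo seminorm, a single inward cusp destroys the equivalence for all $s$ and $p$. The main step is a rigidity theorem for functions with zero regional gradient, proved by continuing Riesz potentials along complex null rays.
\end{abstract}

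\maketitle

\section{Introduction}

The Bessel potential spaces $H^{s,p}(\R^n)$ extend the Sobolev scale to fractional orders. On an open set $\O$, the space $H^{s,p}(\O)$ consists of their restrictions, with the quotient norm. A basic problem is to compute this norm from inside $\O$. For $s=1$, the gradient does so on Lipschitz domains \cite{Cal}. Jones \cite{Jones} showed that it does so on a much larger class of domains, whose boundaries may be fractal. The planar Jordan domains in his class are the quasidisks.

For $s\in(0,1)$ and $p\in(1,\infty)$, there are intrinsic descriptions by square functions of differences or oscillations \cite{Str,Dor,Shv,Prats}. They require little geometry. Shvartsman \cite{Shv} needs only the measure density condition
\begin{equation}\label{eq:density}
|\O\cap B_r(x)|\gtrsim r^n\qquad\text{for }x\in\O,\ 0<r\le1,
\end{equation}
which is also the exact condition for extending functions with finite Gagliardo norm \cite{Zhou}. These descriptions do not supply an operator that can replace the gradient in a variational problem. On $\R^n$, that role is played by the Riesz fractional gradient $D^s$ of Shieh and Spector \cite{ShS}.

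Bellido, Garc\'ia-S\'aez and Sch\"onberger \cite{BGS} recently studied the regional version
\[
D^s_\O u(x)=c_{n,s}\int_\O\frac{u(y)-u(x)}{|y-x|^{n+s}}\,\frac{y-x}{|y-x|}\,dy
\]
and its weak domain $\Hcal^{s,p}(\O)=\{u\in L^p(\O):D^s_\O u\in L^p(\O;\R^n)\}$. They proved that $H^{s,p}(\O)\hookrightarrow\Hcal^{s,p}(\O)$ for every bounded open set, and conjectured equality for smooth domains. On such domains they obtained the converse for $p\neq2/(1+s)$, for functions that satisfy an additional Hardy-type condition. Towards a Poincar\'e--Wirtinger inequality, they showed that $D^s_\O u=0$ forces $u$ to be constant if $\O$ is convex, or if $\O$ is $C^1$ and $u\in C^2(\overline\O)$.

\subsection*{Contributions of the paper}
We prove a counterpart of Jones's theorem for the regional gradient. Let $\O$ be a bounded two-sided non-tangentially accessible (NTA) domain, as in Definition~\ref{def:nta}. Lipschitz domains, two-sided chord-arc domains and quasidisks, such as the von Koch snowflake, are examples. Theorem~\ref{th:main} states that, for all $s\in(0,1)$ and $p\in(1,\infty)$,
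\[
\|u-(u)_\O\|_{H^{s,p}(\O)}\sim\|D^s_\O u\|_{L^p(\O)}\qquad\text{for all }u\in H^{s,p}(\O).
\]
Thus $H^{s,p}(\O)$ is the completion of the smooth functions under the regional norm. The theorem also gives the intrinsic membership criterion
\[
H^{s,p}(\O)=\Hcal^{s,p}(\O)\cap W^{\tau,p}(\O)\qquad\text{for every }\tau\in(s/p,s),
\]
where $W^{\tau,p}(\O)$ is the Gagliardo space. If $\partial\O$ has Assouad dimension $\dim_A\partial\O<n-s$, then simply $H^{s,p}(\O)=\Hcal^{s,p}(\O)$. In particular, \cite[Conjecture~1.1]{BGS} is true.

Condition \eqref{eq:density} is not enough for these results. Theorem~\ref{th:cusp} shows that the norm equivalence fails, for every $s$ and $p$, on a piecewise smooth Jordan domain with one inward cusp. The kernel of $D^s_\O$ reaches across a narrow gap, but the operator does not control the jump across it.

By a compactness argument in the spirit of \cite{Simon}, the positive results reduce to a rigidity theorem: functions with zero regional gradient are constant, also on unbounded limits of rescalings of $\O$ (Theorem~\ref{th:rigid}). These limits may have no normal vector, no transversal direction and no flat piece at any scale. We use instead that the equation $D^s_\O u=0$ is overdetermined. It forces $u$ to be an analytic function of the Riesz potential $W$ of $\O$, and two cases arise.
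\begin{itemize}
\item If $W$ varies along the boundary, a blow-up yields a quadratic identity for $W$ in a half-space. We evaluate it far out along complex null rays, where one term dominates. This leads to a global solution of the no-sign obstacle problem, and then to a contradiction.
\item If $W$ is locally constant on the boundary and $u$ has no boundary limit, then the boundary is thin enough for a Pohozaev identity to hold. A monotonicity formula reduces the problem to one dimension.
\end{itemize}

Several tools are borrowed. Taking the divergence of $D^s_\O u$ and composing $u$ with a convex function are ideas from \cite{BGS}. The no-sign obstacle problem enters in a similar way in the Pompeiu problem \cite{CKS} and in non-scattering \cite{SaSh}. The monotonicity formula is of Weiss type \cite{Weiss} and is known for minimizers of fractional obstacle problems \cite{ALP,AS}. Our sets minimize nothing, so we have to justify it.

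\subsection*{Outline}
Section~\ref{sec:prelim} collects geometric and analytic preliminaries. Section~\ref{sec:main} states the rigidity theorem, deduces the characterizations from it and treats the cusp. Section~\ref{sec:rigid} proves the rigidity theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $s\in(0,1)$ and put $\alpha:=1-s$. We assume $n\ge2$. (For $n=1$ the positive results have the same proof, and Section~\ref{sec:null} is not needed.) We write $d(x):=\dist(x,\partial\O)$, $(u)_A$ for the mean of $u$ over $A$, and $H:=\{x_n>0\}$. For $x\in\overline\O$ we set
\[
E_u(x,r):=\big(|u-(u)_{\O\cap B_r(x)}|\big)_{\O\cap B_r(x)},\qquad u^\sharp_\tau(x):=\sup_{0<r\le1}r^{-\tau}E_u(x,r).
\]
With $\Mcal$ the Hardy--Littlewood maximal operator, $\Mcal_qf:=(\Mcal(\one_\O|f|^q))^{1/q}$. The space $L^1_\mu(\O)$ has norm $\int_\O|u|(1+|y|)^{-n-\mu}dy$. Fourier transforms use $e^{-ix\cdot\xi}$. The Riesz potential $I_\mu$ has symbol $|\xi|^{-\mu}$ and kernel $k_\mu(x)=\gamma_{n,\mu}^{-1}|x|^{\mu-n}$. Thus $D^s=\nabla I_\alpha$, and $\Delta k_\alpha=c_1|x|^{-n-1-s}$ away from the origin, with $c_1>0$.

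\subsection{Two-sided NTA domains}
We use a local form of the definition in \cite{JK}, with curves in place of Harnack chains.

\begin{definition}\label{def:nta}
Let $M\ge1$ and $r_0\in(0,\infty]$. An open set $\O$ with $\partial\O\ne\emptyset$ belongs to $\Ncal(M,r_0)$ if the following hold for both $G=\O$ and $G=\R^n\setminus\overline\O$.
\begin{itemize}
\item[(i)] For $y\in\partial\O$ and $r<r_0$, the set $G\cap B_r(y)$ contains a ball of radius $r/M$, called a corkscrew ball.
\item[(ii)] Any $x,x'\in G$ with $|x-x'|<r_0$ are joined in $G$ by a curve of length at most $M|x-x'|$ whose points $z$ satisfy $Md(z)\ge\min\{|z-x|,|z-x'|\}$.
\end{itemize}
A connected set of this kind is a \emph{two-sided NTA domain}.
\end{definition}

We recall three standard consequences.

\emph{Boundary layers.} Let $y\in\partial\O$ and $\delta\le r<r_0$. Every segment between an interior and an exterior corkscrew ball meets $\partial\O$. Hence $B_r(y)$ contains at least $c(r/\delta)^{n-1}$ boundary points that are $\delta$-separated. The boundary is also porous. So there is $\kappa\in(0,1]$ with
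\begin{equation}\label{eq:layer}
\delta r^{n-1}\lesssim|\O\cap B_r(y)\cap\{d<\delta\}|\le|B_r(y)\cap\{d<\delta\}|\lesssim\delta^\kappa r^{n-\kappa}.
\end{equation}
Any $\kappa<n-\dim_A\partial\O$ is admissible. The lower bound and a covering give
\begin{equation}\label{eq:layer2}
|B_r(y)\cap\{d<\delta'\}|\lesssim(\delta'/\delta)\,|\O\cap B_{3r}(y)\cap\{d<\delta\}|\qquad\text{for }\delta\le\delta'\le r.
\end{equation}

\emph{Compactness.} Let $\O_k\in\Ncal(M,R_k)$ with $R_k\to\infty$ and $\dist(0,\partial\O_k)$ bounded. Apply the Arzel\`a--Ascoli theorem to the signed distance functions and to the curves. A subsequence converges to some $\O\in\Ncal(M,\infty)$, with local uniform convergence of the signed distances and a.e.\ convergence of the indicators. Limits of $(\O-y_k)/r_k$ with $y_k\in\partial\O$ and $r_k\to0$ are called \emph{weak tangents}, and \emph{blow-ups} if $y_k$ is fixed. If $y$ is a nearest boundary point to some $x\in\O$, every blow-up at $y$ contains a half-space whose boundary passes through $0$.

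\emph{Boundary components.} If $r_0=\infty$, then $\partial\O$ is connected, because $\R^n$ is unicoherent. If $\O$ is bounded and connected, then $\R^n\setminus\overline\O$ has finitely many components, at mutual distance at least $r_0$. For the same reason, each has connected boundary.

\subsection{Bessel potential spaces and the regional gradient}
If $\O$ satisfies \eqref{eq:density} and $p\in(1,\infty)$, then \cite[Theorem~1.3]{Shv} states that
\begin{equation}\label{eq:shv}
\|u\|_{H^{s,p}(\O)}\sim\|u\|_{L^p(\O)}+\Big\|\Big(\int_0^1\big(r^{-s}E_u(\cdot,r)\big)^2\frac{dr}r\Big)^{1/2}\Big\|_{L^p(\O)},
\end{equation}
and that $u\in H^{s,p}(\O)$ whenever the right-hand side is finite. For every bounded open set, \cite[Theorem~3.8]{BGS} gives
\begin{equation}\label{eq:upper}
\|D^s_\O u\|_{L^p(\O)}\lesssim\|u\|_{H^{s,p}(\O)}.
\end{equation}

The \emph{potential} of an open set $\O$ is defined, up to an additive constant, by
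\[
W(x):=\int_\O\big(k_\alpha(x-y)-k_\alpha(y)\big)dy=-\int_{\O^c}\big(k_\alpha(x-y)-k_\alpha(y)\big)dy.
\]
It satisfies $|W(x)-W(x')|\lesssim|x-x'|^\alpha$ on $\R^n$. In $\O$ it is real analytic, with $|\nabla^jW|\lesssim d^{\alpha-j}$ for $j\geq1$ and
\[
\Delta W(x)=-c_1\int_{\O^c}|x-y|^{-n-1-s}dy.
\]
When sets converge as above, their potentials converge locally uniformly, and smoothly in the interior. For $\O\in\Ncal(M,r_0)$, the exterior corkscrew balls give $-\Delta W\gtrsim d^{\alpha-2}$ where $d<r_0$. The mean value formula then yields
\begin{equation}\label{eq:drop}
\min_{\overline B_{\eta d(x)}(x)}W\le W(x)-c\eta^2d(x)^\alpha\qquad\text{for }x\in\O,\ d(x)<r_0/2,\ 0<\eta\le1/2.
\end{equation}

For $u\in L^1_s(\O)$ we understand the regional gradient as the distribution
\[
D^s_\O u=D^s(\one_\O u)-u\nabla W\qquad\text{in }\O,
\]
which agrees with the weak definition in \cite{BGS}. The derivatives of this expression make sense for faster growing functions.

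\begin{definition}
A function $u\in L^1_{1+s}(\O)$ is \emph{$s$-affine} on $\O$ if
\begin{equation}\label{eq:affine}
\int_\O u\,\big(I_\alpha\partial_i\partial_j\varphi+\partial_iW\,\partial_j\varphi\big)\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\O)\text{ and all }i,j.
\end{equation}
\end{definition}

For $u\in L^1_s(\O)$ this says that $D^s_\O u$ is locally constant. Constants are $s$-affine. The property passes to the limit when $\O_k\to\O$ and $\one_{\O_k}u_k\to\one_\O u$ in $L^1_{1+s}(\R^n)$.

\begin{lemma}[Interior estimates]\label{le:interior}
Let $B_2\subset\O$ and $q\in(1,\infty)$. With constants independent of $\O$,
\[
\|u\|_{H^{s,q}(B_1)}\lesssim\|D^s_\O u\|_{L^q(B_2)}+\|u\|_{L^1_{1+s}(\O)}\qquad\text{for }u\in L^1_s(\O).
\]
If $u$ is $s$-affine, then $\|u\|_{C^j(B_1)}\lesssim\|u\|_{L^1_{1+s}(\O)}$ for every $j$.
\end{lemma}

\begin{proof}
In $B_2$ we have $(-\Delta)^{(1+s)/2}(\one_\O u)=-\Div(u\nabla W+f)$, with $f=D^s_\O u$ or $f=0$, respectively. The part of $u$ outside $B_{7/4}$ contributes a smooth function on $B_{3/2}$, controlled by $\|u\|_{L^1_{1+s}(\O)}$. All derivatives of $W$ are bounded there. Local elliptic regularity therefore improves $u\in H^{t,q}_{\rm loc}$ to $u\in H^{\min\{t,0\}+s,q}_{\rm loc}$, and to $H^{t+s,q}_{\rm loc}$ if $f=0$. We iterate, starting from $L^1\subset H^{-n,q}$.
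\end{proof}

Applied on large balls, the lemma shows that an $s$-affine function on $\R^n$ with $(|u|)_{B_R}=O(R^s)$ is constant. On NTA sets we combine it with the telescoping estimate
\begin{equation}\label{eq:tail}
r^{1+s}\int_\O\frac{|u(y)-(u)_{\O\cap B_r(x)}|}{(r+|x-y|)^{n+1+s}}\,dy\lesssim\sum_{j\ge0}2^{-j(1+s)}E_u(x,2^jr).
\end{equation}

\begin{lemma}[Energy identity]\label{le:energy}
Let $u\in C(\R^n)$ be bounded and smooth in $\O$, and let $\psi\in C^\infty(\R)$. Suppose that each point outside some compact subset of $\O$ has a neighborhood on which $u$ is constant or $\psi(u)=0$. Then
\[
\int_\O\psi(u)\nabla u\cdot D^s_\O u\,dx=c_1\int_\O\int_{\R^n}\frac{b(x,y)}{|x-y|^{n+1+s}}\,dx\,dy,\qquad b(x,y):=\int_{u(y)}^{u(x)}(t-u(y))\psi(t)\,dt.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, the left-hand side is $-\int_\O\int_{\R^n}\nabla_xb(x,y)\cdot\nabla k_\alpha(x-y)\,dx\,dy$. The function $b(\cdot,y)$ is smooth and bounded on $\R^n$ and vanishes to second order at $y$. We can therefore integrate by parts in $x$ without boundary terms.
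\end{proof}

\section{Characterizations of Bessel potential spaces using the regional gradient}\label{sec:main}

\subsection{Two-sided NTA domains}
The proof of the following theorem is postponed to Section~\ref{sec:rigid}.

\begin{theorem}[Rigidity]\label{th:rigid}
Let $\O\in\Ncal(M,r_0)$ be connected, and assume that $\O$ is bounded or $r_0=\infty$. Let $u\in L^1_s(\O)$ satisfy $D^s_\O u=0$ and $u^\sharp_\tau\in L^q_{\rm loc}(\overline\O)$ for some $\tau\in[0,s)$ and $q>1$. If $\tau q>s$, or if \eqref{eq:layer} holds with some $\kappa>s$, then $u$ is constant.
\end{theorem}

Our main result is the following.

\begin{theorem}[Characterization of Bessel potential spaces]\label{th:main}
Let $s\in(0,1)$, $p\in(1,\infty)$, and let $\O\in\Ncal(M,r_0)$ be bounded.
\begin{itemize}
\item[(i)] For all $u\in H^{s,p}(\O)$,
\begin{equation}\label{eq:equiv}
\|u\|_{H^{s,p}(\O)}\sim\|u\|_{L^p(\O)}+\|D^s_\O u\|_{L^p(\O)}.
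\end{equation}
If $\O$ is connected, then also $\|u-(u)_\O\|_{H^{s,p}(\O)}\sim\|D^s_\O u\|_{L^p(\O)}$.
\item[(ii)] For every $\tau\in(s/p,s)$ we have $H^{s,p}(\O)=\Hcal^{s,p}(\O)\cap W^{\tau,p}(\O)$.
\item[(iii)] If $\dim_A\partial\O<n-s$, then $H^{s,p}(\O)=\Hcal^{s,p}(\O)$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (ii), fix $q\in(1,p)$ with $\tau q>s$. In case (iii), put $\tau=0$ and fix any $q\in(1,p)$. Let $u$ belong to the space on the right-hand side, and set $f:=D^s_\O u$. Then $u^\sharp_\tau\in L^p(\O)$, by H\"older's inequality or by the maximal theorem. For $\delta\in(0,1]$ define
\[
\omega(r):=r^\tau(r+\delta)^{s-\tau},\qquad S(x):=\sup_{r>0}E_u(x,r)/\omega(r).
\]
Thus $S\in L^p(\O)$. All constants below are independent of $u$ and $\delta$.

\emph{Step 1: Large scales.} Let $\Tcal_jS(x)$ be the essential infimum of $S$ over $\O\cap B_{2^jd(x)}(x)$ if $2^jd(x)\le2\diam\O$, and zero otherwise. This set contains a ball of comparable radius on which $d\sim2^jd(x)$. We bound $(\Tcal_jS(x))^p$ by the mean of $S^p$ over that ball. Fubini's theorem and \eqref{eq:layer} give $\|\Tcal_jS\|_p\lesssim2^{-j\kappa/p}\|S\|_p$.

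Fix $0<\eta<\min\{s,\kappa/p\}$ and let $\Tcal S:=\sum_{j\ge0}2^{j\eta}\Tcal_jS$. Then $\|\Tcal S\|_p\lesssim\|S\|_p$. We have $E_u(x,R)\lesssim E_u(y,4R)$ for $y\in\O\cap B_{2R}(x)$, and $E_u(x,R)$ is constant for $R\ge\diam\O$. Hence
\begin{equation}\label{eq:growth}
\frac{E_u(x,R)}{\omega(R)}\lesssim\Mcal_qS(x)\quad(R>0),\qquad\frac{E_u(x,R)}{\omega(R)}\lesssim\Big(\frac{d(x)}R\Big)^\eta\Tcal S(x)\quad(R\ge d(x)).
\end{equation}

\emph{Step 2: A pointwise inequality.} We claim that for every $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{eq:key}
S\le\eps(\Mcal_qS+\Tcal S)+C_\eps\big(\Mcal_qf+\|u\|_{L^1(\O)}\big)\qquad\text{in }\O.
\end{equation}
Otherwise there are $u_k,\delta_k,x_k,r_k$ such that $e_k/\omega_k(r_k)$, where $e_k:=E_{u_k}(x_k,r_k)$, exceeds the right-hand side at $x_k$ with $C_\eps=k$. The last term forces $r_k\to0$. On $\O_k:=(\O-x_k)/r_k$ define
\[
v_k(y):=\frac{u_k(x_k+r_ky)-(u_k)_{\O\cap B_{r_k}(x_k)}}{e_k},\qquad\widetilde S_k(y):=\frac{\omega_k(r_k)}{e_k}S_k(x_k+r_ky).
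\]
Then $E_{v_k}(0,1)=1$ and
\[
\Mcal_q(D^s_{\O_k}v_k)(0)\le1/k,\qquad\Mcal_q\widetilde S_k(0)\le1/\eps,\qquad E_{v_k}(y,\rho)\le\rho^\tau\widetilde S_k(y)\quad\text{for }\rho\le1.
\]
By \eqref{eq:growth}, the mean of $|v_k|$ over $\O_k\cap B_R$ is $O(R^s)$ for $R\ge1$. It is $O(R^{s-\eta})$ if $d(x_k)/r_k$ stays bounded. Lemma~\ref{le:interior} gives compactness in $L^1$ away from the boundary.

If $d(x_k)/r_k\to\infty$ along a subsequence, the limit is $s$-affine on $\R^n$ with growth $O(R^s)$. It is therefore constant, contradicting $E_{v_k}(0,1)=1$.

Otherwise we may assume that $\O_k\to\O_\infty\in\Ncal(M,\infty)$. For $y\in\O_k\cap B_{R+1}$ and small $\rho$, telescoping bounds the mean of $|v_k|$ over $\O_k\cap B_\rho(y)$ by $C_R+C|\log\rho|\,\widetilde S_k(y)$. We integrate over the points $y$ with $d(y)<2\rho$. H\"older's inequality and \eqref{eq:layer} give
\[
\int_{\O_k\cap B_R\cap\{d<\rho\}}|v_k|\le C_R|\log\rho|\,\rho^{\kappa(1-1/q)}.
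\]
So, along a subsequence, $\one_{\O_k}v_k\to\one_{\O_\infty}v$ in $L^1_s(\R^n)$. The limit satisfies $D^s_{\O_\infty}v=0$ and $E_v(0,1)=1$. Fatou's lemma gives $v^\sharp_\tau\in L^q_{\rm loc}(\overline{\O}_\infty)$, and \eqref{eq:layer} passes to $\O_\infty$ with the same $\kappa$. This contradicts Theorem~\ref{th:rigid} and proves \eqref{eq:key}.

\emph{Step 3: The square function.} Take $L^p$ norms in \eqref{eq:key}, absorb the first term, and let $\delta\to0$. The function $S_0:=\sup_{r>0}r^{-s}E_u(\cdot,r)$ then satisfies $\|S_0\|_p\lesssim\|f\|_p+\|u\|_p$.

Step 1 also applies with $\delta=0$. It bounds the part $r\ge d(x)/16$ of the square function in \eqref{eq:shv} by $C(S_0+\Tcal S_0)$. For the remaining part, cover $\O$ by balls $B^i=B_{d(x_i)/16}(x_i)$ such that the balls $8B^i$ have bounded overlap. After rescaling, apply \eqref{eq:shv} on $4B^i$, Lemma~\ref{le:interior} on $8B^i$, and \eqref{eq:tail}. This gives
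\[
\Big\|\Big(\int_0^{d/16}\big(r^{-s}E_u(\cdot,r)\big)^2\frac{dr}r\Big)^{1/2}\Big\|_{L^p(B^i)}\lesssim\|f\|_{L^p(8B^i)}+|B^i|^{1/p}\essinf_{B^i}S_0.
\]
Summing the $p$th powers, we obtain $u\in H^{s,p}(\O)$ and $\|u\|_{H^{s,p}(\O)}\lesssim\|u\|_p+\|f\|_p$. Together with \eqref{eq:upper} and the inclusion $H^{s,p}(\O)\subset W^{\tau,p}(\O)$, this proves (ii), (iii) and \eqref{eq:equiv}.

If $\O$ is connected, Theorem~\ref{th:rigid} shows that the kernel of $D^s_\O$ in $H^{s,p}(\O)$ consists of the constants. Since $H^{s,p}(\O)$ embeds compactly in $L^p(\O)$, the last assertion of (i) follows from \eqref{eq:equiv} by contradiction.
\end{proof}

\begin{remark}
a) Let $\O$ be connected, and let $F\in H^{s,p}(\O)'$ vanish on constants. By (i), the functional $\frac1p\int_\O|D^s_\O u|^p-\langle F,u\rangle$ has a minimizer in $H^{s,p}(\O)$, unique up to a constant. The natural Neumann problem for the regional gradient is thus solvable on every quasidisk.

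b) On the von Koch snowflake, (i) and (ii) hold for all $s$, and (iii) applies when $s<2-\log4/\log3$. We do not know whether the dimension condition in (iii) is necessary, or whether the conditions on the exterior of $\O$ can be dropped.
\end{remark}

\subsection{Failure at an inward cusp}
Let $G:=\{x\in\R^n:|x_n|>1\}$.

\begin{theorem}\label{th:cusp}
Let $\O$ be a bounded open set satisfying \eqref{eq:density}. Suppose that the indicators of $(\O-y_k)/r_k$ converge to $\one_G$ in $L^1_{\rm loc}$, for some $y_k\in\R^n$ and $r_k\to0$. Then \eqref{eq:equiv} fails for every $s\in(0,1)$ and $p\in(1,\infty)$.
\end{theorem}

This applies to the unit disk with the set $\{x_1\ge0,\ |x_2|\le x_1^2\}$ removed: take $y_k=(1/k,0)$ and $r_k=1/k^2$. By the open mapping theorem, $\Hcal^{s,p}(\O)\ne H^{s,p}(\O)$ for such sets.

\begin{proof}
\emph{Step 1: A null function on $J:=\R\setminus[-1,1]$.} Let $X$ be the completion of $C_c^\infty(J)$ in $\dot H^{(1+s)/2}(\R)$. Its elements are $s/2$-H\"older continuous and vanish on $[-1,1]$. The form $a(v,\varphi):=\langle D^s_Jv,\varphi'\rangle$ is continuous in $v\in X$ for each $\varphi\in C_c^\infty(J)$. Lemma~\ref{le:energy}, in dimension one and with $\psi=1$, gives $a(\varphi,\varphi)\gtrsim\|\varphi\|_X^2$.

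Choose $u_0\in C_c^\infty(\R)$ equal to $\pm1$ near $\pm1$. Then $(D^s_Ju_0)'=O(|x|^{-2-s})$ on $J$, so $a(u_0,\cdot)$ is bounded in the norm of $X$. Lions' version of the Lax--Milgram lemma \cite[Chapter~III]{Lions} needs only these properties. It gives $v\in X$ such that $u:=u_0+v$ satisfies $a(u,\cdot)=0$. Thus $D^s_Ju$ is constant on each half-line. Testing with $R^{-1}\varphi(\cdot/R)$ shows that these constants are $O(R^{-s/2})$. So $D^s_Ju=0$, while $u(1)\ne u(-1)$.

The distribution $\mu:=D^s(\one_Ju)$ equals $uW'=O(|x|^{-1-s/2})$ for $|x|\ge2$. The fundamental solution of $D^s$ on $\R$ is $K=c\operatorname{sgn}(x)|x|^{s-1}$, and $K*\mu=O(|x|^{s-1})$ at infinity. Every mollification of $\one_Ju-K*\mu$ is $s$-affine on $\R$ with growth $O(|x|^{s/2})$, hence constant. After subtracting a constant from $u$, we have $|u(x)|\lesssim|x|^{s-1}$ on $J$.

\emph{Step 2: Cutting off.} Suppose that \eqref{eq:equiv} holds. Apply it to $\Phi((\cdot-y_k)/r_k)$ with $\Phi\in C_c^\infty(\R^n)$, use \eqref{eq:shv}, and rescale. The $L^p$ term acquires the factor $r_k^s$. The regional gradients converge pointwise and are $O((1+|x|)^{-n-s})$. In the limit,
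\begin{equation}\label{eq:slab}
\|E_\Phi(\cdot,5)\|_{L^p(G)}\lesssim\|D^s_G\Phi\|_{L^p(G)}.
\end{equation}

Now take $\Phi(x):=\chi(x/R)u(x_n)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. By Fubini's theorem, $u(x_n)$ has zero regional gradient on $G$. Hence
\[
D^s_G\Phi(x)=\int_G\big(\chi(y/R)-\chi(x/R)\big)u(y_n)\nabla k_\alpha(x-y)\,dy.
\]
Integrating first in $y_1,\dots,y_{n-1}$, we bound this by
\[
C\int_J|t|^{s-1}\min\{R^{-1}|x_n-t|^{-s},|x_n-t|^{-1-s}\}\,dt\lesssim R^{-1}\log R\qquad\text{for }|x|\le4R.
\]
For $|x|>4R$ it is $O(R^{n-1+s}|x|^{-n-s})$.

Theorem~\ref{th:main}\,(iii), applied to the Lipschitz set $G\cap B_{4R}$, shows that $\Phi\in H^{s,p}(G\cap B_{4R})$. We approximate $\Phi$ in this space by functions in $C_c^\infty(B_{3R})$. By \eqref{eq:upper}, the inequality \eqref{eq:slab} extends to $\Phi$. Since $u(1)\ne u(-1)$, it gives $R^{n-1}\lesssim R^{n-p}(\log R)^p$, which is false for large $R$.
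\end{proof}

\section{Functions with zero regional fractional gradient}\label{sec:rigid}

This section proves Theorem~\ref{th:rigid}.

\subsection{Dependence on the potential}

\begin{lemma}\label{le:analytic}
An $s$-affine function $u$ is real analytic in $\O$ and satisfies $\nabla u\wedge\nabla W=0$.
\end{lemma}

\begin{proof}
The function $u$ is smooth by Lemma~\ref{le:interior}. Antisymmetrizing \eqref{eq:affine} in $i,j$ gives the second assertion.

For analyticity we use the method of E.~Hopf \cite{Hopf}. Assume $0\in\O$, and let $\chi\in C_c^\infty(\O)$ equal $1$ near $0$. By \eqref{eq:affine}, we have $D^s(\chi u)=u\nabla W+f$ near $0$, with $f$ analytic. Also $\chi u=K*D^s(\chi u)$, where $K(x)=c\,x|x|^{s-n-1}$ \cite{ShS}. On a small ball $B=B_\rho$ we thus have
\begin{equation}\label{eq:fixed}
u=P(u\nabla W+f)+K*\big(\one_{B^c}D^s(\chi u)\big),
\end{equation}
where $PV:=K*(\one_BV)$. In polar coordinates about $z$,
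\[
PV(z)=\int_{\partial B}\Big((y-z)\cdot\frac y\rho\Big)\,K(z-y)\cdot\int_0^1t^{s-1}V\big(z+t(y-z)\big)\,dt\,dS(y).
\]

Consider the convex set $O:=\{x+i\eta:2|\eta|<\rho-|x|\}\subset\mathbb C^n$. For $z=x+i\eta\in O$ and $y\in B^c$ we have $\operatorname{Re}\,(z-y)\cdot(z-y)\ge\frac34|x-y|^2$. The last term of \eqref{eq:fixed} therefore extends to a bounded holomorphic function on $O$. The formula for $P$ defines an operator of norm $O(\rho^s)$ on bounded holomorphic functions on $O$, and also on $L^\infty(B)$. For small $\rho$, the contraction principle gives a holomorphic solution of \eqref{eq:fixed}. It equals $u$ on $B$ by uniqueness.
\end{proof}

\begin{lemma}\label{le:depend}
Let $\O$ be connected with $|\O^c|>0$, and let $u$ be $s$-affine. There is $a_+\in(-\infty,\infty]$ such that $W\le a_+$ in $\O$, with the following property. On each component $U$ of $\O\cap\{W<a_+\}$ we have $u=g_U(W)$, where $g_U$ is analytic on an interval $(a_U,a_+)\supset W(U)$.
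\end{lemma}

\begin{proof}
Since $\Delta W<0$, the noncritical points of $W$ are dense. Near such a point $x$, Lemma~\ref{le:analytic} gives $u=g(W)$ for an analytic germ $g$. Continue $g$ to its maximal real interval $(a_-,a_+)$. We call the component $U$ of $\O\cap\{a_-<W<a_+\}$ that contains $x$ a \emph{cell}. By analyticity, $u=g(W)$ on $U$, and two cells are equal or disjoint.

Every $x_1\in\O\cap\partial U$ is a critical point, since otherwise $g$ would continue past $W(x_1)\in\{a_-,a_+\}$. Suppose $W(x_1)=a_-$. Then a small ball in $U$ touches $\partial U$ near $x_1$, at a point where $W=a_-$. Hopf's boundary lemma for the superharmonic function $W$ shows that this point is not critical, a contradiction. So $W=a_+$ on $\O\cap\partial U$.

By the \L ojasiewicz inequality, every $x_1\in\O$ lies in a ball in which all critical points have the value $W(x_1)$. If this ball is not contained in a cell, every cell meeting it has a boundary point in it, and so has $a_+=W(x_1)$. In either case, all cells meeting the ball have the same $a_+$. Since $\O$ is connected, $a_+$ is the same for all cells. The cells are open and closed in $\O\cap\{W<a_+\}$, and their union is dense. They are therefore its components.
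\end{proof}

\subsection{Complex null rays}\label{sec:null}
Linearizing $g$ at a boundary point will lead to the case $u=W$. We now exclude it.

\begin{proposition}\label{prop:null}
If $\O\in\Ncal(M,\infty)$, then $W$ is not $s$-affine on $\O$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the class of sets in $\Ncal(M,\infty)$ on which $W$ is $s$-affine. It is invariant under rigid motions and dilations, and closed under limits. Suppose it is not empty. After a blow-up and a rotation, it contains a set $\O\supset H$ with $0\in\partial\O$. Put $m:=\one_{\O^c}$ and $Z:=-W$, with $Z(0)=0$.

For $\varphi\in C_c^\infty(H)$, the function $I_\alpha\partial_n^2\varphi$ has integral zero and is $O(|x|^{\alpha-n-2})$. Fubini's theorem gives $\int_{\R^n}ZI_\alpha\partial_n^2\varphi=\int mI_{2\alpha}\partial_n^2\varphi$. Thus \eqref{eq:affine}, with $i=j=n$, becomes
\begin{equation}\label{eq:quadratic}
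\tfrac12\partial_n^2(Z^2)=(\partial_n^2k_\alpha)*(Zm)-(\partial_n^2k_{2\alpha})*m\qquad\text{in }H.
\end{equation}
Write $x=(x',x_n)$. For $0<\mu<2$, $j\ge1$ and $x_n>0$, the Fourier transform of $\partial_n^jk_\mu$ in $x'$ is
\begin{equation}\label{eq:laplace}
(-1)^j\frac{\sin(\pi\mu/2)}\pi\int_{|\xi|}^\infty\rho^je^{-\rho x_n}(\rho^2-|\xi|^2)^{-\mu/2}d\rho.
\end{equation}
This follows by moving the contour in the last frequency variable onto the branch cut of the symbol.

\emph{Step 1: $H\notin\mathcal A$.} For $\O=H$, direct integration gives
\[
Z=-\Lambda\operatorname{sgn}(x_n)|x_n|^\alpha,\qquad\Lambda^{-1}=2\cos(\pi\alpha/2)\Gamma(1+\alpha).
\]
By \eqref{eq:laplace} with $\xi=0$ and a beta integral, \eqref{eq:quadratic} at $x_n=1$ reads
\[
\alpha(2\alpha-1)\Lambda^2=\frac{\Gamma(2-2\alpha)}\pi\Big(\frac12\tan\frac{\pi\alpha}2-\sin\pi\alpha\Big).
\]
The reflection formula turns this into
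\[
\Big(\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2}-2\Big)\cos\pi\alpha=1.
\]
This is impossible, since the quotient increases strictly from $1$ to $2$ as $\alpha$ runs through $[0,1]$.

\emph{Step 2: A lower bound for the Newtonian potential.} Let $N:=40n$, and let $\mathsf G$ be the fundamental solution of $\Delta$. For bounded $f$ supported in $H^c$, put $f_t:=f(\cdot,-t)$ and $Qf(x'):=(\partial_n^{N+1}\mathsf G*f)(x',2)$. If the support of $f$ is bounded in the tangential variables, then
\begin{equation}\label{eq:Q}
\widehat{Qf}(\xi)=\pm\frac12\int_0^\infty|\xi|^Ne^{-(2+t)|\xi|}\widehat{f_t}(\xi)\,dt.
\end{equation}
Set $A:=2\cdot4^n$. We claim that there is $c>0$ such that, for all $\O\in\mathcal A$ containing $H$,
\begin{equation}\label{eq:radiate}
\int_{|x'-y'|<1}|Qm|^2dx'\ge c\qquad\text{whenever }y\in\O^c\text{ and }|y_n|\le A.
\end{equation}

Otherwise compactness gives $\O\in\mathcal A$ containing $H$ for which $Qm$ vanishes on an open set. Define $v(x)$ by integrating, over $y\in\O^c$, the kernel $\mathsf G(x-y)$ minus its second order Taylor polynomial in $x$ at $e_n$. Then $\Delta v=m$. The function $\partial_n^{N+1}v$ is bounded and harmonic in $\{x_n>1\}$. It vanishes on $\{x_n=2\}$ by analyticity, and hence in $\{x_n>2\}$. There the third derivatives of $v$ are polynomials in $x_n$. They are also $O(1/x_n)$, so they vanish. Since $\O$ is connected, $v=0$ in $\O$.

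The Hessian of $v$ belongs to $BMO$ and vanishes on a fixed proportion of every large ball $B_R$. The inequalities of John--Nirenberg and Morrey give $|v(x)|\lesssim1+|x|^2$. We now use \cite[Theorem~II]{CKS}: if $\Delta v=\one_O$ in $\R^n$, $v=|\nabla v|=0$ outside the open set $O$, $v$ has at most quadratic growth, and $O^c$ has interior points, then $O^c$ is convex. Hence $\overline\O$ is convex. As it contains $H$, it is a half-space. This contradicts Step 1 and proves \eqref{eq:radiate}.

\emph{Step 3: Choice of scales.} Return to $\O\supset H$ with $0\in\partial\O$, and let
\[
\nu(t,\ell):=\int_{|y'|<\ell}m(y)\,(1+|y_n|/t)^{-2n}dy\lesssim t\ell^{n-1}.
\]
For large $L_0$, maximize $t^{1-2n}e^{-\ell/L_0}\nu(t,\ell)$ over $t\ge1$ and $\ell\ge L_0$. The maximum is at least $c$, so a maximizer has $t\lesssim L_0^{1/2}$ and $\ell\lesssim L_0\log L_0$. Replace $\O$ by $\O/t$ and $\ell$ by $\ell/t$, and set
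\[
L:=L_0/t,\qquad R:=L^{4/3},\qquad h:=R^{2/3},\qquad\nu:=\nu(1,\ell)\gtrsim1.
\]
As $L_0\to\infty$ we have $L\to\infty$ and $L\le\ell\lesssim L\log L$. Hence $h=o(L)$ and $\ell=o(R)$. From now on, constants depend only on $n,s,M$. Maximality gives
\begin{equation}\label{eq:annulus}
\nu(1,\ell+2h)\le e^{2h/L}\nu=(1+o(1))\nu
\end{equation}
and $\nu(A,\ell)\le A^{2n-1}\nu$. The region $|y_n|\ge A$ contributes at most $(2/A)^{2n}\nu(A,\ell)\le\nu/2$ to $\nu$. The projection of $\O^c\cap\{|y'|<\ell,\ |y_n|<A\}$ to $\R^{n-1}$ thus contains at least $c\nu$ points that are $2$-separated. By \eqref{eq:radiate},
\begin{equation}\label{eq:lower}
\int_{|x'|<\ell+1}|Qm|^2dx'\gtrsim\nu.
\end{equation}
We will show that this integral is $o(\nu)$.

\emph{Step 4: Pointwise estimates at complex points.} For $x'\in\R^{n-1}$ and $\omega\in\mathbb S^{n-2}$, let
\[
z:=(x'+iR\omega,\,R+1).
\]
For $y=(y',-t)\in H^c$, write $\theta:=1+t$. Then
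\[
\zeta:=(z-y)\cdot(z-y)=|x'-y'|^2+\theta^2+2R\theta+2iR\,\omega\cdot(x'-y').
\]
The real part of $(z-y)\cdot(z-y)$ is positive on the whole tube $|\operatorname{Im}z'|<z_n$. So $Z$, the identity \eqref{eq:quadratic} and its derivatives continue analytically to our points $z$. Define
\[
T_j^\mu f(x',\omega):=\int_{H^c}\partial_n^jk_\mu(z-y)f(y)\,dy,\qquad\mu\in\{\alpha,2\alpha\}.
\]
Differentiating \eqref{eq:quadratic} $N-2$ more times, we get
\begin{equation}\label{eq:leibniz}
Z(z)\,T_N^\alpha m=T_N^\alpha(Zm)-T_N^{2\alpha}m-\frac12\sum_{0<j<N}\binom Nj T_j^\alpha m\;T_{N-j}^\alpha m.
\end{equation}

The factor $Z(z)$ is large. Indeed, with $\Delta_y:=|x'-y'|^2+t^2$ we have $|\zeta|\ge\Delta_y+2Rt$. Therefore
\[
Z(x',0)-\operatorname{Re}Z(z)\ge c\int_{\O^c}\Big(\Delta_y^{(\alpha-n)/2}-(\Delta_y+2Rt)^{(\alpha-n)/2}\Big)dy\gtrsim R^\alpha\qquad\text{for }|x'|\le R.
\]
The last step uses that the integrand is nonnegative and that $\O^c\cap B_R$ contains a corkscrew ball. Since $|Z(x',0)|\lesssim|x'|^\alpha$ and $\ell=o(R)$,
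\begin{equation}\label{eq:Zlarge}
|Z(z)|\gtrsim R^\alpha\qquad\text{for }|x'|<\ell+h.
\end{equation}

Next, the chain rule and $|\zeta|\ge\theta^2$ give
\[
|\partial_n^jk_\mu(z-y)|\lesssim|\zeta|^{(\mu-n)/2}\lambda^j,\qquad\lambda:=R|\zeta|^{-1}+|\zeta|^{-1/2}\lesssim1.
\]
The set of $y$ with $|\zeta|\le T$ has measure at most $CT^{n/2}\min\{T/R^2,1\}$. Summing over dyadic $T\ge R$,
\begin{equation}\label{eq:Tbounded}
|T_j^\alpha m|\lesssim\sum_TT^{\alpha/2}\min\{T/R^2,1\}\,(R/T+T^{-1/2})\lesssim1\qquad\text{for }1\le j\le N.
\end{equation}
Finally, suppose $|x'-y'|\ge h$ and put $D:=|x'-y'|+\theta$. Then $|\zeta|\gtrsim D^2$ and $R\le D^{3/2}$, so $\lambda\lesssim D^{-1/2}$. Thus
\begin{equation}\label{eq:far}
|\partial_n^jk_\mu(z-y)|\lesssim D^{-10n}\qquad\text{for }|x'-y'|\ge h,\ N/2\le j\le N.
\end{equation}

\emph{Step 5: Estimates in $L^2$.} Let $\|\cdot\|$ be the norm of $L^2(\R^{n-1}\times\mathbb S^{n-2})$. The imaginary shift multiplies \eqref{eq:laplace} by $e^{-R\omega\cdot\xi}$. Plancherel's theorem gives
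\[
\|T_j^\mu f\|=c\,\Big\|\int_0^\infty M_j^\mu(|\xi|,\theta)\widehat{f_t}(\xi)\,dt\Big\|_{L^2_\xi},
\]
where
\[
M_j^\mu(r,\theta):=w(Rr)\,e^{-\theta r}\int_0^\infty\frac{(r+\rho)^je^{-(R+\theta)\rho}}{\rho^{\mu/2}(2r+\rho)^{\mu/2}}\,d\rho,\qquad w(a)^2:=\int_{\mathbb S^{n-2}}e^{2a(\omega_1-1)}d\omega.
\]
By Laplace's method, $w(a)\lesssim(1+a)^{-(n-2)/4}$, and $a^{(n-2)/4}w(a)$ has a positive limit at infinity. Put
\[
A_\mu:=R^{\mu/2-1-(n-2)/4},\qquad j':=j-\mu/2-(n-2)/4.
\]
For $N/2\le j\le N$ we have $j'\ge19n$ and
\begin{equation}\label{eq:multiplier}
M_j^\mu(r,\theta)\lesssim A_\mu e^{-\theta r}\Big(r+\frac1{R+\theta}\Big)^{j'}\lesssim A_\mu\theta^{-j'}.
\end{equation}
As $R\to\infty$, we also have $A_\alpha^{-1}M_N^\alpha\to c\,r^{N'}e^{-\theta r}$ locally uniformly on $(0,\infty)\times[1,\infty)$, with $c>0$. By \eqref{eq:multiplier}, this convergence is uniform, even after multiplication by $\theta^{10n}$. The multiplier in \eqref{eq:Q} differs from the limit by a constant times the bounded factor $r^{N-N'}e^{-r}$. With $[f]:=\int_0^\infty\theta^{-10n}\|f_t\|_2\,dt$, we conclude that
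\begin{equation}\label{eq:L2}
\|T_j^\mu f\|\lesssim A_\mu[f]\quad(N/2\le j\le N),\qquad\|Qf\|_2\lesssim A_\alpha^{-1}\|T_N^\alpha f\|+o(1)[f].
\end{equation}

\emph{Step 6: Conclusion.} Let $f:=m\one_{\{|y'|<\ell+2h\}}$ and $f^1:=f\one_{\{|y'|\ge\ell\}}$. On the support of $f$ we have $|Z(y)|\lesssim(\ell\theta)^\alpha$. The Cauchy--Schwarz inequality and \eqref{eq:annulus} give
\[
[f]\lesssim\nu^{1/2},\qquad[Zf]\lesssim\ell^\alpha\nu^{1/2},\qquad[f^1]=o(\nu^{1/2}).
\]

On $\{|x'|<\ell+h\}$, divide \eqref{eq:leibniz} by $Z(z)$. In each product in the sum, bound the factor of lower order by \eqref{eq:Tbounded}. In all remaining operators, replace $m$ by $f$. By \eqref{eq:far}, this causes an error $O(R^{-2n})$ in $L^2$. Since $A_{2\alpha}=R^{\alpha/2}A_\alpha$ and $A_\alpha\ge R^{-n}$, the estimates \eqref{eq:Zlarge} and \eqref{eq:L2} give
\[
\|\one_{\{|x'|<\ell+h\}}T_N^\alpha f\|\lesssim\frac{\ell^\alpha+R^{\alpha/2}+1}{R^\alpha}A_\alpha\nu^{1/2}+R^{-2n}=o(A_\alpha\nu^{1/2}).
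\]
On $\{|x'|\ge\ell+h\}$, \eqref{eq:far} shows that $T_N^\alpha f$ equals $T_N^\alpha f^1$ up to an error $O(R^{-2n})$ in $L^2$. So the same bound holds there.

By \eqref{eq:L2}, $\|Qf\|_2=o(\nu^{1/2})$. The decay of the kernel of $Q$ shows that $Q(m-f)=O(R^{-2n})$ on $\{|x'|<\ell+1\}$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Boundary values}
For the rest of the section, $\O$ and $u$ satisfy the hypotheses of Theorem~\ref{th:rigid}, and we suppose that $u$ is not constant. Since $u$ is analytic, none of the functions $g_U$ in Lemma~\ref{le:depend} is constant. Let $\Sigma$ be a component of $\partial\O$.

\begin{lemma}\label{le:constant}
The potential $W$ is constant on $\Sigma$. Normalize this constant to be $0$. Then there are $\delta_0>0$ and an analytic function $g$ on an interval $(a_-,a_+)$, with $a_-\le0<a_+$, such that $u=g(W)$ on $\{x\in\O:\dist(x,\Sigma)<\delta_0\}$.
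\end{lemma}

\begin{proof}
Let $y\in\Sigma$ with $W(y)<a_+$. By Definition~\ref{def:nta}\,(ii), all points of $\O$ near $y$ lie in a single component $U$ of $\O\cap\{W<a_+\}$.

Suppose that $W(\Sigma)$ is a nontrivial interval. The numbers $a_U$ and the zeros of the functions $g_U'$ form a countable set. So we can choose $y$ such that $u=g(W)$ near $y$, with $g$ analytic at $W(y)$ and $g'(W(y))\ne0$. Consider the $s$-affine functions
\[
u_r(x):=\frac{u(y+rx)-g(W(y))}{g'(W(y))\,r^\alpha}\qquad\text{on }(\O-y)/r.
\]
They are $O(|x|^\alpha)$ for $|x|\le c/r$, and their $L^1_{1+s}$ norm on $\{|x|>c/r\}$ is $O(r^{1+s-\alpha})$. Along a sequence $r\to0$, they therefore converge in $L^1_{1+s}$ to the potential of a blow-up at $y$. This contradicts Proposition~\ref{prop:null}.

Now let $W=0$ on $\Sigma$. Some blow-up at a point of $\Sigma$ contains $H$, after a rotation. Its potential is positive at $e_n$, because $|e_n-y|>|y|$ on $H^c$. Hence $W$ takes positive values in $\O$, and $a_+>0$. The component $U$ attached to $y\in\Sigma$ is locally constant in $y$, and hence constant. Since $|W|\lesssim\dist(\cdot,\Sigma)^\alpha$, it contains all points of $\O$ within a fixed distance of $\Sigma$.
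\end{proof}

\begin{proposition}\label{prop:limit}
The function $g$ has a finite limit at $0$.
\end{proposition}

\begin{proof}
This is clear if $a_-<0$, so let $a_-=0$. Then $W>0$ in $\O$ near $\Sigma$, and \eqref{eq:drop} gives $\varrho:=W^{1/\alpha}\sim d$ there. Write $u=h(\varrho)$ with $h(t):=g(t^\alpha)$, and set
\[
\phi(r):=\osc_{[r,2r]}h>0,\qquad\beta:=\liminf_{r\to0}\frac{\log\phi(r)}{\log r}.
\]
If $\beta>0$, the dyadic oscillations are summable and we are done. Assume that $\beta\le0$.

\emph{Step 1: The boundary layer is thin.} Fix $r_1$ small compared with $\delta_0$ and $r_0$. Let $y\in\Sigma$ and $V(r):=|\O\cap B_{3r_1}(y)\cap\{d<r\}|$. Take a point $x$ of this set, with $r$ small.

Join the center of an interior corkscrew ball at scale $Cr$ near $x$ to its nearest boundary point. This segment contains a subsegment on which $\varrho$ has range $[r,2r]$. We estimate $\nabla u$ on it by Lemma~\ref{le:interior} and \eqref{eq:tail}, and obtain $\phi(r)\le C_yr^\tau(1+u^\sharp_\tau(x))$. Integration in $x$ gives
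\[
\phi(r)^qV(r)\le C_yr^{\tau q}.
\]
As $V(r)\gtrsim r$, we deduce that $\beta\ge\tau-1/q>-1$. Moreover,
\begin{equation}\label{eq:thin}
\liminf_{r\to0}r^{-s}V(r)=0.
\end{equation}
If $\tau q>s$, this follows from $\beta\le0$. If $\kappa>s$, it follows from \eqref{eq:layer}.

\emph{Step 2: A monotonicity formula.} Take $y$ as the origin. For $Y=(x,t)$ with $t>0$, let
\[
\Wt(Y):=\gamma_{n,\alpha}^{-1}\int_\O\big(|(x-z,t)|^{\alpha-n}-|z|^{\alpha-n}\big)dz.
\]
Then $\Div(t^s\nabla\Wt)=0$ and $-t^s\partial_t\Wt=c_2P_t*\one_\O$, where $c_2>0$ and $P_t$ is the probability density proportional to $|(x,t)|^{-n-1-s}$. Directly from the kernels,
\begin{gather*}
|\nabla\Wt|\lesssim t^{-s},\qquad|\nabla_x\Wt|\lesssim(d+t)^{-s},\\
|\Wt-W|\lesssim t^\alpha,\qquad|P_t*\one_\O-\one_\O|\lesssim\big(t/(d+t)\big)^{1+s}.
\end{gather*}

We claim that, along a sequence $t\to0$ realizing \eqref{eq:thin},
\begin{equation}\label{eq:flux}
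\int(P_t*\one_\O)\,X\cdot\nabla_x\Wt(x,t)\,dx\to-\int_\O W\Div X\,dx,
\end{equation}
uniformly for $X\in C_c^1(B_{r_1};\R^n)$ with bounded $C^1$ norm. To see this, replace $P_t*\one_\O$ by the Lipschitz function $\one_\O\min\{1,d/t\}$. By \eqref{eq:layer2}, the error is at most
\[
Ct^{-s}\sum_{j\ge0}2^{-j(1+2s)}|B_{r_1}\cap\{d<2^jt\}|\lesssim t^{-s}V(t).
\]
Then integrate by parts. Since $W=0$ on $\Sigma$, we have $|\Wt|\lesssim t^\alpha$ where $d<t$. The derivative of the cutoff thus contributes $O(t^{-s}V(t))$ as well. This proves \eqref{eq:flux}.

Let $B_r^+$ and $S_r^+$ be the upper half-ball and half-sphere, and put
\[
e(r):=\int_{B_r^+}t^s|\nabla\Wt|^2,\qquad j(r):=c_2\int_{\O\cap B_r}W.
\]
For $t>0$ we have the identities
\begin{align*}
\Div\big(t^s\Wt\nabla\Wt\big)&=t^s|\nabla\Wt|^2,\\
\Div\big(t^s|\nabla\Wt|^2Y-2t^s(Y\cdot\nabla\Wt)\nabla\Wt\big)&=(n-\alpha)t^s|\nabla\Wt|^2.
\end{align*}
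Integrate them against radial cutoffs above height $t$, and let $t\to0$ using \eqref{eq:flux}. For a.e.\ $r<r_1$ we obtain
\[
e=j+\int_{S_r^+}t^s\Wt\partial_r\Wt,\qquad(n-\alpha)e=re'-2r\int_{S_r^+}t^s(\partial_r\Wt)^2+2nj-2rj'.
\]
Hence the bounded function $\Theta(r):=r^{-n-\alpha}(e-2j)-\alpha r^{-n-\alpha-1}\int_{S_r^+}t^s\Wt^2$ satisfies
\begin{equation}\label{eq:weiss}
\Theta(r)-\Theta(r')=2\int_{B_r^+\setminus B_{r'}^+}t^s\,\frac{(Y\cdot\nabla\Wt-\alpha\Wt)^2}{|Y|^{n+\alpha+2}}\,dY\qquad\text{for }0<r'<r<r_1.
\end{equation}

This holds at every $y\in\Sigma$. Let $\mathcal F$ be the family of weak tangents of $\O$ along $\Sigma$. It is closed under taking weak tangents. In each of its members, the potential vanishes on the boundary and $\varrho\sim d$. By dominated convergence, \eqref{eq:weiss} holds in each member at all boundary points and radii. In a blow-up, $\Theta$ is constant, so $\Wt$ is homogeneous of degree $\alpha$. Letting $t\to0$ in $t^s\partial_t\Wt$, we see that all blow-ups of $\O$ on $\Sigma$, and all blow-ups of members of $\mathcal F$, are cones.

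\emph{Step 3: The layer estimate holds with every $\kappa<1$.} We use Federer's dimension reduction \cite{Fed}. Let $\vartheta>n-1$, and suppose that a member of $\mathcal F$ has boundary of positive Hausdorff measure $\Hcal^\vartheta$. Blow up at a point where the Hausdorff content has positive upper density. Since content is upper semicontinuous, we obtain a cone in $\mathcal F$ whose boundary still has positive $\Hcal^\vartheta$ measure. Repeat this at a point outside the subspace of translations that preserve the cone. Each repetition enlarges that subspace, so we reach a half-space, which is absurd. Thus all these boundaries are $\Hcal^\vartheta$-null.

By compactness, there is then $\rho>0$ with the following property. For $y\in\Sigma$ and $r<\rho$, the set $\Sigma\cap\overline B_r(y)$ can be covered by balls centered on $\Sigma$, with radii $\rho_i\ge\rho r$ and $\sum\rho_i^\vartheta\le r^\vartheta/2$. Indeed, a sequence of counterexamples with $\rho\to0$ has a limit in $\mathcal F$, and a finite cover of the limit boundary transfers back to the sequence.

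Iterating until the radii fall below $\delta$, we cover $\Sigma\cap\overline B_r(y)$ by at most $C(r/\delta)^\vartheta$ balls of radius $\delta$. So \eqref{eq:layer} holds with $\kappa=n-\vartheta$ at small scales along $\Sigma$, and at all scales in $\mathcal F$.

\emph{Step 4: Reduction to a half-space.} We choose scales by the device of P\'olya peaks. Fix a small $r_2$ and let $\psi(r):=r^{-\beta}\phi(r)$. For each $\eps>0$ we have $r^\eps\psi(r)\to0$, while $\psi(\rho)\ge\rho^{\eps/2}$ for arbitrarily small $\rho$. A maximizer of $\psi(r)e^{-\eps|\log(r/\rho)|}$ on $(0,r_2]$ therefore exists and tends to $0$ with such $\rho$. This gives $\sigma_k\to0$ and $\eps_k\to0$ with
\begin{equation}\label{eq:peak}
\phi(t\sigma_k)\le t^\beta e^{\eps_k|\log t|}\phi(\sigma_k)\qquad\text{for }0<t\le r_2/\sigma_k.
\end{equation}

Fix $0<\eps<\min\{s,1+\beta\}$, assume $0\in\Sigma$, and set
\[
h_k(t):=\frac{h(\sigma_kt)-h(\sigma_k)}{\phi(\sigma_k)},\qquad u_k(x):=\frac{u(\sigma_kx)-h(\sigma_k)}{\phi(\sigma_k)}.
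\]
By \eqref{eq:peak}, $|h_k(t)|\lesssim t^{\beta-\eps}+t^\eps$ for $t\le r_2/\sigma_k$, and $\phi(\sigma_k)\gtrsim\sigma_k^\eps$. Hence $|u_k|\lesssim d^{\beta-\eps}+d^\eps$ for $|x|\le c/\sigma_k$. The $L^1_{1+s}$ norm of $u_k$ on the remaining set is $O(\sigma_k^{1+s-\eps})$. By Step 3, the $u_k$ are uniformly integrable in $L^1_{1+s}$. By Lemma~\ref{le:interior}, they are locally uniformly Lipschitz in the interior.

The $h_k$ are locally equicontinuous. Indeed, the rescaled $\varrho$ takes each value $t$ at a point of $B_{Ct}$. By \eqref{eq:drop}, it takes every value in $[(1-c\eta^2)t,t]$ within distance $C\eta t$ of that point.

Passing to a subsequence, we obtain a cone $\O_1\in\mathcal F$ and a continuous function $h_\infty$ such that $h_\infty(\varrho)$ is $s$-affine on $\O_1$ and
\begin{equation}\label{eq:hinfty}
\osc_{[1,2]}h_\infty=1,\qquad\osc_{[t,2t]}h_\infty\le t^\beta\quad\text{for all }t>0.
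\end{equation}
If $\O_1$ is not a half-space, choose $y\in\partial\O_1$ outside its subspace of translation invariance. As $R\to\infty$, the translates $\O_1-Ry=R(\O_1-y)$ subconverge to a cone with one more direction of invariance. Translations do not change $h_\infty$. So, by Step 3 again, $h_\infty(\varrho)$ is $s$-affine on the new cone. After finitely many steps and a rotation, the cone is $H$ and $\varrho=cx_n$.

\emph{Step 5: The half-space.} Write the $s$-affine function as $f(x_n)$. Lemma~\ref{le:interior} and \eqref{eq:hinfty} show that $v(z):=e^{(1-\beta)z}f'(e^z)$ is bounded. Recall that $-1<\beta\le0$. By Fubini's theorem, the last component of the regional gradient at height $x$ is a positive multiple of
\[
\int_0^\infty f'(t)\big(|t-x|^{-s}-x^{-s}\one_{\{t<x\}}\big)dt=x^{\beta-s}\int_\R v(\log x+z)\,e^{\beta z}K(z)\,dz,
\]
where $K(z):=|e^z-1|^{-s}-\one_{\{z<0\}}$. This quantity is constant and tends to $0$ as $x\to\infty$, so it vanishes.

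Write $(1-t)^{-s}=\sum_jb_jt^j$, with $b_j>0$. For $\operatorname{Re}\lambda=\beta$,
\[
\int_\R e^{\lambda z}K(z)\,dz=\sum_{j\ge0}\frac{b_j}{s+j-\lambda}+\sum_{j\ge1}\frac{b_j}{j+\lambda}
\]
has positive real part. Thus the integrable function $e^{\beta z}K(z)$ has a Fourier transform without zeros. Wiener's Tauberian theorem gives $v=0$, which contradicts \eqref{eq:hinfty}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Suppose that $u$ is not constant. By Lemma~\ref{le:constant} and Proposition~\ref{prop:limit}, $u$ tends uniformly to a constant at each component of $\partial\O$.

\emph{Bounded domains.} Extend $u$ continuously to $\R^n$ by a constant on each exterior component. Choose a smooth $\psi\ge0$ that vanishes near these finitely many constants and is positive at some value of $u$. In Lemma~\ref{le:energy} the left-hand side is zero, while $b\ge0$ does not vanish identically. This is a contradiction.

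\emph{The case $r_0=\infty$.} Now $\partial\O$ is connected, and we may assume that $g(0)=0$. Fix a small $a>0$ such that $g(a)\ne0$, and also $g(-a)\ne0$ if $a_-<0$. Choose a smooth, convex, Lipschitz function $\Psi\ge0$ that vanishes near $0$ and is positive at these values of $g$. Let $v:=\one_\O\Psi(u)$. This function is smooth on $\R^n$ and vanishes in a uniform neighborhood of $\O^c$.

By \eqref{eq:drop} and continuity, every ball of radius $Ca^{1/\alpha}$ centered on $\partial\O$ contains a point of $\O$ where $|W|=a$. On a ball of fixed radius about this point, $v\ge c$. Counting boundary balls as in \eqref{eq:layer}, we find
\begin{equation}\label{eq:mass}
\int_{B_R\cap\{d\le C\}}v\,d^{-1-s}dx\gtrsim R^{n-1}\qquad\text{for large }R.
\end{equation}

Put $\mathcal Lv:=-(-\Delta)^{(1+s)/2}v-\Div(v\nabla W)$. In $\O$, the formula for $\Delta W$ gives
\[
\mathcal Lv(x)=c_1\,\mathrm{p.v.}\!\int_\O\frac{v(y)-v(x)}{|x-y|^{n+1+s}}\,dy-\nabla W(x)\cdot\nabla v(x).
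\]
With $u$ in place of $v$, this expression is $\Div D^s_\O u=0$. Convexity of $\Psi$ therefore gives $\mathcal Lv\ge0$ in $\O$. On $\O^c$ we have $\mathcal Lv(x)=c_1\int v(y)|x-y|^{-n-1-s}dy$.

We test with $\chi_R:=(1+|x/R|^2)^{-(n+1+s)/2}$, which satisfies
\[
|(-\Delta)^{(1+s)/2}\chi_R|\lesssim R^{-1-s}\chi_R,\qquad|\nabla\chi_R|\lesssim R^{-1}\chi_R.
\]
This is justified by truncating $\chi_R$ and using Fatou's lemma. We keep only the integral over $\O^c$ and use the exterior corkscrew balls. The result is
\[
\int_{\{d\le R\}}v\chi_Rd^{-1-s}\lesssim\int\chi_R\,\mathcal Lv\lesssim\int v\chi_R\big(R^{-1-s}+R^{-1}d^{-s}\big).
\]
For a small fixed $\eps$, the part of the last term with $d\le\eps R$ is absorbed on the left. Hence
\[
\int_{\{d\le R\}}v\chi_Rd^{-1-s}\lesssim R^{-1-s}\int v\chi_R\lesssim R^{n-1}\int\frac{R\,v(y)}{(R+|y|)^{n+1+s}}\,dy=o(R^{n-1}),
\]
by dominated convergence, since $v\in L^1_s(\R^n)$. This contradicts \eqref{eq:mass}.
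\end{proof}

\end{document}
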